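\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{claim}{Claim}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fz}{\mathfrak z}

\title{A short proof of the Ado theorem for finite Lie conformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov proved that a finite torsion-free Lie conformal algebra has a finite faithful representation if its solvable radical splits. We give a short self-contained proof, based on a dimension count in the coadjoint module of the annihilation algebra. It uses no structure theory and does not need the splitting hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be a field of characteristic zero and let $H=\Bbbk[\partial]$. A \emph{Lie conformal algebra} \cite{Kac} is an $H$-module $L$ with a $\Bbbk$-bilinear bracket $L\times L\to L[\lambda]$ such that
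\begin{gather*}
[\partial a_\lambda b]=-\lambda[a_\lambda b],\qquad
[a_\lambda \partial b]=(\partial+\lambda)[a_\lambda b],\qquad
[a_\lambda b]=-[b_{-\lambda-\partial}\,a],\\
[a_\lambda[b_\mu w]]-[b_\mu[a_\lambda w]]=[[a_\lambda b]_{\lambda+\mu}w].
\end{gather*}
A (conformal) \emph{$L$-module} is an $H$-module $V$ with a $\Bbbk$-bilinear action $L\times V\to V[\lambda]$ such that
\[
(\partial a)_\lambda v=-\lambda a_\lambda v,\quad
a_\lambda\partial v=(\partial+\lambda)a_\lambda v,\quad
a_\lambda b_\mu v-b_\mu a_\lambda v=[a_\lambda b]_{\lambda+\mu}v .
\]
Its kernel is $\ker V=\{a\in L: a_\lambda V=0\}$, and $V$ is \emph{faithful} if $\ker V=0$. The words \emph{finite} (finitely generated), \emph{free} and \emph{torsion-free} refer to the $H$-module structure.

\begin{thm}
Every finite torsion-free Lie conformal algebra has a faithful module that is finite and free.
\end{thm}

Torsion-freeness is necessary, because torsion elements act as zero on every module.

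\subsection*{Previous results}
The nilpotent case follows from work of Roitman \cite{Roit} together with \cite{Kol11}. In \cite{Kol11}, Kolesnikov treated solvable algebras, and algebras with split radical whose semisimple part has no Virasoro element. In \cite{Kol12} he proved the Theorem for all $L$ whose solvable radical splits. Kolesnikov, Kozlov and Panasenko \cite{KKP} proved it for the quadratic algebras that come from special Gelfand--Dorfman algebras. They describe \cite{Kol12} as the most general known result and state the general case as an open problem. The weaker question of embedding $L$ into an associative conformal algebra is stated as open in \cite{Koz}.

To my knowledge, the only earlier proof of the split case is the one in \cite{Kol12}. It uses the classification of finite semisimple Lie conformal algebras and the conformal Lie theorem \cite{DK}, the classification of their finite irreducible modules \cite{CK}, and the cases settled in \cite{Kol11}. It then computes extensions of modules and constructs an ideal that misses the centre.

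\subsection*{What is new}
The proof below uses none of these ingredients, nor the classical Ado theorem. Apart from linear algebra over $\Bbbk$ and $H$, it needs only the easy half of the Poincar\'e--Birkhoff--Witt theorem: the enveloping algebra of an ordinary Lie algebra is \emph{spanned} by the ordered monomials in an ordered basis. The radical never appears. We therefore obtain the main theorem of \cite{Kol12} and remove its splitting hypothesis at the same time. This is a strict strengthening, since there are finite torsion-free algebras whose radical does not split (see \cite[\S3]{KKP}).

The new ingredient is the Proposition of Section~2. Three known ideas are also used, and each is verified where it occurs. The annihilation algebra is standard \cite{Kac,CK,DK}. That the vectors finite under a given element form a submodule is an observation familiar from work of Fernando \cite{Fer} and Kac. The module in Step~3 of Section~3 is a variant of Kolesnikov's faithful module for current algebras \cite{Kol08,Kol11}.

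\section{A proposition on ordinary Lie algebras}

\begin{prop}
Let $\fa$ be a Lie algebra with subspaces $\fa=\fa_0\supseteq\fa_1\supseteq\cdots$ whose intersection is zero, and put $\fa_d=\fa$ for $d<0$. Suppose there are integers $n,c\ge0$ such that
\begin{equation}\label{filt}
\dim \fa/\fa_d\le nd,\qquad [\fa_p,\fa_q]\subseteq\fa_{p+q-c}\qquad(d,p,q\ge0).
\end{equation}
Let $\fz$ be an infinite-dimensional subspace of the centre of $\fa$. Then $\fa$ has an ideal $J$ that contains some $\fa_d$ but does not contain $\fz$.
\end{prop}

\begin{proof}
Let $\fa$ act on $\fa^*$ by $(xf)(y)=-f([x,y])$. Put $F_d=\{f\in\fa^*: f(\fa_d)=0\}$ and $M=\bigcup_{d\ge0}F_d$. By \eqref{filt},
\begin{equation}\label{dual}
\dim F_d\le nd,\qquad \fa F_d\subseteq F_{d+c},\qquad \fa_cF_d\subseteq F_d .
\end{equation}
In particular, $M$ is an $\fa$-module. Call a submodule $N\subseteq M$ \emph{large} if the space $N|_\fz$ of restrictions to $\fz$ is infinite-dimensional. The module $M$ is large, because it separates the points of $\fz$.

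\begin{claim}
If $N$ is a large submodule and $x\in\fa$, then
\[
N'=\{f\in N:\dim\Bbbk[x]f<\infty\}
\]
is also a large submodule.
\end{claim}

Clearly $N'$ is a subspace. Let $f\in N'$ and $E=\Bbbk[x]f$. Then $E$ lies in some $F_d$, so the subspace $\fa E\subseteq N\cap F_{d+c}$ is finite-dimensional. It is $x$-stable, because $x(yg)=[x,y]g+y(xg)$ for $y\in\fa$ and $g\in E$. Hence $\fa f\subseteq\fa E\subseteq N'$, and $N'$ is a submodule.

Next we show that
\begin{equation}\label{codim}
\dim N/(N'+xN)\le nc .
\end{equation}
Let $f_1,\dots,f_s\in N$ be linearly independent modulo $N'+xN$. Then the vectors $x^jf_i$ ($j\ge0$, $1\le i\le s$) are linearly independent. Indeed, a nontrivial relation among them can be written as $x^l\sum_i q_i(x)f_i=0$, where the $q_i$ are polynomials and some $q_i(0)\ne0$. It gives $\sum_i q_i(x)f_i\in N'$, and hence $\sum_i q_i(0)f_i\in N'+xN$, a contradiction. Now choose $d$ with all $f_i\in F_d$. For every $t\ge1$, the $st$ vectors $x^jf_i$ with $j<t$ lie in $F_{d+ct}$, so $st\le n(d+ct)$. Letting $t\to\infty$ gives $s\le nc$, which proves \eqref{codim}.

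Since $\fz$ is central, every element of $xN$ vanishes on $\fz$. By \eqref{codim}, $N'|_\fz$ therefore has finite codimension in $N|_\fz$. This proves the Claim.

\smallskip
Let $x_1,\dots,x_r$ be a basis of a complement to $\fa_c$ in $\fa$. Starting from $M$, apply the Claim to $x_1,\dots,x_r$ in turn. We obtain a large submodule $N$ such that $\dim\Bbbk[x_i]g<\infty$ for all $g\in N$ and all $i$. Choose $f\in N$ with $f|_\fz\neq0$, say $f\in F_m$.

The enveloping algebra $U(\fa)$ is spanned by the monomials $x_1^{k_1}\cdots x_r^{k_r}y_1\cdots y_l$ with $l\ge 0$ and $y_j\in\fa_c$. By \eqref{dual}, the $y_j$ preserve $N\cap F_m$. Therefore
\[
U(\fa)f\subseteq \Bbbk[x_1]\cdots\Bbbk[x_r]\,(N\cap F_m).
\]
Each $\Bbbk[x_i]$ takes finite-dimensional subspaces of $N$ to finite-dimensional subspaces of $N$. So $U(\fa)f$ is finite-dimensional, and it lies in some $F_d$. Put
\[
J=\{y\in\fa: g(y)=0\text{ for all }g\in U(\fa)f\}.
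\]
This is an ideal, since $g([x,y])=-(xg)(y)$. It contains $\fa_d$, and it does not contain $\fz$ because $f|_\fz\ne0$.
\end{proof}

\section{Proof of the Theorem}

Let $L$ be finite and torsion-free. Since $H$ is a principal ideal domain, $L$ has an $H$-basis $e_1,\dots,e_n$. Write $[e_i{}_\lambda e_j]=\sum_l P_{ij}^l(\lambda,\partial)e_l$, and let the integer $c\ge0$ bound the total degrees of the polynomials $P_{ij}^l$.

\subsection*{Step 1. The annihilation algebra}
Let $\fa$ be the vector space with basis $e_{i,m}$ ($1\le i\le n$, $m\ge0$). For $a=\sum_i h_i(\partial)e_i\in L$ put
\begin{equation}\label{series}
a(\lambda)=\sum_{i,m}h_i(-\lambda)\lambda^m e_{i,m}\in\fa[[\lambda]].
\end{equation}
Thus $(\partial a)(\lambda)=-\lambda a(\lambda)$. We apply this notation coefficientwise to polynomials over $L$: if $[a_\lambda b]=\sum_j\lambda^jw_j$, then $[a_\lambda b](\nu)=\sum_j\lambda^jw_j(\nu)$.

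Define a bracket on $\fa$ by comparing coefficients of $\lambda^p\mu^q$ in
\begin{equation}\label{br}
[a(\lambda),b(\mu)]=[a_\lambda b](\lambda+\mu)
\end{equation}
for $a,b\in\{e_1,\dots,e_n\}$. Replacing $a$ by $\partial a$ multiplies both sides by $-\lambda$, and replacing $b$ by $\partial b$ multiplies both by $-\mu$. So \eqref{br} holds for all $a,b\in L$. Applying $a\mapsto a(\lambda+\mu)$ to the skew-symmetry axiom of $L$ gives $[a(\lambda),b(\mu)]=-[b(\mu),a(\lambda)]$. Applying $a\mapsto a(\lambda+\mu+\nu)$ to the Jacobi identity of $L$ gives the Jacobi identity for $a(\lambda),b(\mu),w(\nu)$. Hence $\fa$ is a Lie algebra.

Let $\fa_d$ be the span of the $e_{i,m}$ with $m\ge d$. Then $\dim\fa/\fa_d=nd$ and $\bigcap_d\fa_d=0$. The bracket $[e_{i,p},e_{j,q}]$ is the coefficient of $\lambda^p\mu^q$ in
\[
\sum_{l,m}P_{ij}^l(\lambda,-\lambda-\mu)(\lambda+\mu)^m e_{l,m},
\]
so it involves only those $e_{l,m}$ with $m+c\ge p+q$. Thus \eqref{filt} holds.

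Define a linear map $D\colon\fa\to\fa$ by $De_{i,0}=0$ and $De_{i,m+1}=e_{i,m}$. Then $Da(\lambda)=\lambda a(\lambda)$ for all $a\in L$. By \eqref{br}, $D[a(\lambda),b(\mu)]=(\lambda+\mu)[a(\lambda),b(\mu)]$, so $D$ is a derivation.

\subsection*{Step 2. An ideal that detects a given central element}
Let $z=\sum_i h_i(\partial)e_i$ be a nonzero central element of $L$, that is, $[z_\lambda L]=0$. Let $\fz\subseteq\fa$ be the span of the coefficients of $z(\lambda)$. By \eqref{br}, $\fz$ is central in $\fa$. Fix $i$ with $h_i\ne0$. By \eqref{series}, each of the infinitely many basis vectors $e_{i,m}$ occurs in some coefficient of $z(\lambda)$, so $\dim\fz=\infty$. The Proposition gives an ideal $J$ and an integer $d\ge0$ with $\fa_d\subseteq J$ and $z(\lambda)\notin J[[\lambda]]$.

\subsection*{Step 3. A module on which $z$ acts nontrivially}
Let $\fa$ act on the finite-dimensional space $Q=\Bbbk\oplus\fa/J$ by
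\[
x\cdot(t,\;y+J)=(0,\;tDx+[x,y]+J).
\]
This is a representation, because $J$ is an ideal and $D$ is a derivation. Since both $\fa_{d+1}$ and $D\fa_{d+1}$ lie in $J$, we have $\fa_{d+1}Q=0$. Hence $a(\lambda)u$ is a polynomial in $\lambda$ for all $a\in L$ and $u\in Q$. On the finite free $H$-module $W=H\otimes Q$, put
\[
a_\lambda\bigl(h(\partial)\otimes u\bigr)=h(\partial+\lambda)\otimes a(\lambda)u .
\]
The first two module axioms are immediate. The third follows from \eqref{br}:
\[
(a_\lambda b_\mu-b_\mu a_\lambda)(h\otimes u)
=h(\partial+\lambda+\mu)\otimes[a(\lambda),b(\mu)]u
=[a_\lambda b]_{\lambda+\mu}(h\otimes u).
\]
Finally $z\notin\ker W$, because $z(\lambda)\cdot(1,0)=(0,\;\lambda z(\lambda)\bmod J)\ne0$.

\subsection*{Step 4. Conclusion}
Every nonzero $z\in L$ acts nontrivially on some finite free $L$-module $W$: use Step~3 if $z$ is central, and the adjoint module $W=L$ otherwise. Since $(h(\partial)z)_\lambda=h(-\lambda)z_\lambda$, we even have $Hz\cap\ker W=0$.

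Choose a finite free $L$-module $V$ for which the $H$-submodule $\ker V\subseteq L$ has minimal rank. Suppose $0\ne z\in\ker V$, and take $W$ as above. Then $\ker V$ contains the direct sum $Hz\oplus\ker(V\oplus W)$. So $\ker(V\oplus W)$ has smaller rank than $\ker V$, a contradiction. Hence $V$ is faithful. \qed

\end{document}
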